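\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\Pic}{\mathbf{Pic}}

\title[Quadric models and hyperlogarithmic identities]{Quadric models of del Pezzo surfaces and\\ hyperlogarithmic functional identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pirio discovered that the conic fibrations of a del Pezzo surface of degree $d$ are the arguments of a functional identity for antisymmetric hyperlogarithms of weight $7-d$. We give a short proof of this identity, and of its uniqueness, for all $d$ from $1$ to $6$. No Weyl group and no machine computation is involved. Each term of the identity is split into pieces indexed by contractions of the surface onto $\PP^1\times\PP^1$, and the two rulings of such a contraction give opposite pieces. The signs in the identity come out as explicit determinants.
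\end{abstract}

\maketitle

\section{\bf Introduction}

All varieties are complex. We fix an integer $r\in\{3,\ldots,8\}$ and put $n=r-2$.

\subsection{Five dilogarithms and five pencils of conics}
Rogers' function $R(x)={\rm Li}_2(x)+\frac12\log(x)\log(1-x)-\pi^2/6$ obeys Abel's relation
\begin{equation}\tag{$\mathcal Ab$}
R(x)-R(y)-R\Big(\frac xy\Big)-R\Big(\frac{1-y}{1-x}\Big)+R\Big(\frac{x(1-y)}{y(1-x)}\Big)=0
\qquad (0<x<y<1).
\end{equation}
After four points of the plane are blown up, the five arguments become morphisms to $\PP^1$. They are the five conic fibrations of the quintic del Pezzo surface. Pirio \cite{P1} showed that, read in this way, Abel's relation has an analogue on other del Pezzo surfaces.

\subsection{The identity on a del Pezzo surface of degree at most six}
Let $X$ be the blow-up of $\PP^2$ at $r$ points $p_1,\ldots,p_r$ in general position, so that its anticanonical class $-K$ is ample. A \emph{line} (resp.\ a \emph{conic}) is a smooth rational curve of anticanonical degree $1$ (resp.\ $2$). We write $\cL$ for the set of lines and $Y\subset X$ for the complement of their union. A \emph{conic fibration} is a morphism $X\to\PP^1$ whose general fiber is a conic. Up to automorphisms of $\PP^1$, it is determined by the class $c\in\Pic(X)$ of its fibers. Let $\cK$ be the set of these \emph{conic classes}.

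A conic fibration has $n+1$ singular fibers. For each $c\in\cK$, choose a fibration $U_c:X\to\PP^1$ of class $c$ and a numbering $\rho_c^0,\ldots,\rho_c^n$ of its singular values, with $\rho_c^0=\infty$. Put $\eta_c^t=du/(u-\rho_c^t)$ for $t=1,\ldots,n$. Let $AI_c$ be the hyperlogarithm with symbol
\[
\sum_{\sigma\in\mathfrak S_n}{\rm sgn}(\sigma)\,\eta_c^{\sigma(1)}\otimes\cdots\otimes\eta_c^{\sigma(n)},
\]
and let $AI_{c,z}$ be its branch obtained by starting all integrations at the point $z$ (see \S\ref{SS:hlog}).

\begin{thm}\label{T:main}
{\rm 1.} There are signs $(\epsilon_c)_{c\in\cK}$ such that, for every $y\in Y$, one has
\begin{equation}\tag{{\bf HLog}}
\sum_{c\in\cK}\epsilon_c\,AI_{c,U_c(y)}(U_c)=0
\end{equation}
in a neighbourhood of $y$.

{\rm 2.} Suppose that $\sum_c a_c\,A_c(U_c)=0$ near some $y\in Y$, where $a_c\in\CC$ and $A_c$ is any branch of $AI_c$ at $U_c(y)$. Then $(a_c)$ is a multiple of $(\epsilon_c)$. In particular, the tuple $(\epsilon_c)$ is unique up to a global sign.
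\end{thm}

We add three comments.
\begin{itemize}
\item For $r\le 7$, this gives the main theorem of \cite{P1}. The case $r=8$ is due to Castravet and Pirio \cite{CP}.
\item The signs are explicit. Contract one line $l_t$ in each singular fiber $U_c^{-1}(\rho_c^t)$ so as to obtain $\PP^1\times\PP^1$, and let $c'$ be the class of the other ruling. Then
\[
\epsilon_c=\det(c,c',l_0,\ldots,l_n),
\]
the determinant being taken in a fixed basis of $\Pic(X)$.
\item The identity holds because this determinant is antisymmetric in $c$ and $c'$.
\end{itemize}

\subsection{Context and earlier proofs}\label{SS:context}

\subsubsection{The known arguments}
In \cite{P1}, the theorem is turned into a linear relation between certain vectors $\Omega_c\in\wedge^n\CC^{\cL}$. That relation is then established in two ways, by linear algebra and by the character theory of the Weyl group $W(E_r)$. Both use a computer.

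The simplest proof we know of is that of \cite{CP}, which needs no computer. The signs are constructed there by transporting one of the $\Omega_c$ by $W(E_r)$. This requires the transitivity of the group on $\cK$, and the determination of the stabilizer of $c$ and of its action on $\Omega_c$. The resulting sum is shown to transform by the signature. A second transitivity theorem, for $n$-tuples of disjoint lines, then reduces its vanishing to that of one coefficient, which is computed. The case $r=5$ has since been studied in depth in \cite{P2,P3}.

\subsubsection{What is borrowed and what is new}
We take the space $\wedge^n\CC^{\cL}$ from \cite{P1}. The fact that a monomial occurring in some $\Omega_c$ occurs in exactly two of them underlies both our cancellation and our uniqueness argument, and it comes from \cite{CP}. Three other ingredients are classical, and we reprove them in the form we need. They are the monodromy of iterated integrals (see \cite{Chen}), the parity attached to a choice of components in the fibers of a conic bundle (see \cite{HH} for a recent account), and Noether's method of descent in the theory of Cremona transformations (see \cite[Chap.\,7]{Dolgachev}).

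Our contribution is to group the monomials according to the contractions $X\to\PP^1\times\PP^1$ and to orient each group by a determinant. The resulting formula (Proposition \ref{P:key}) replaces all the group theory listed above: every term comes with its sign, and the cancellation is visible on the formula.

\subsection{Plan of the paper}
{\bf Section \ref{S:prelim}} lists the textbook facts that we use and relates functional identities to exterior algebra. Theorem \ref{T:main} is proved in {\bf Section \ref{S:main}}. In {\bf Section \ref{S:misc}} we recover the signs of $(\mathcal Ab)$ and the role of the Weyl group.

\section{\bf Preliminary material: surfaces and iterated integrals}\label{S:prelim}

\subsection{Del Pezzo surfaces and ruled surfaces}\label{SS:facts}
For (a) and (b), see \cite[Chap.\,IV]{Manin} or \cite[Chap.\,8]{Dolgachev}. For (c) and (d), see \cite[Chap.\,II--IV]{Beauville}.
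\begin{enumerate}
\item[{\bf (a).}] The group $\Pic(X)$ is free of rank $n+3$. It has a basis $(h,e_1,\ldots,e_r)$ formed by the pull-back of a line of $\PP^2$ and the exceptional curves; we write $\det$ for the determinant in this basis. By adjunction, a smooth rational curve $C\subset X$ has $C^2=-2-K\cdot C\ge-1$, with equality exactly for the lines.
\item[{\bf (b).}] The sets $\cL$ and $\cK$ are finite. A class $c\in\cK$ is nef, with $c^2=0$ and $-K\cdot c=2$. Each of the $n+1$ singular fibers of $U_c$ is the sum of two lines meeting transversely at one point.
\item[{\bf (c).}] Disjoint lines $l_0,\ldots,l_k$ can be contracted by a morphism $\pi$ onto a smooth projective surface $S$. Then $\Pic(X)$ is the orthogonal sum of $\pi^*\Pic(S)$ and the $\mathbf Z\,l_t$, and $K=\pi^*K_S+\sum_t l_t$.
\item[{\bf (d).}] A smooth projective surface fibered over $\PP^1$ with all fibers smooth and rational is a Hirzebruch surface $\mathbf F_e\to\PP^1$, for some $e\ge0$. It has a section of self-intersection $-e$, and every section has self-intersection congruent to $e$ modulo $2$. It is isomorphic to $\PP^1\times\PP^1$ exactly when $e=0$, and the fibration is then one of the two projections.
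\end{enumerate}

\subsection{Hyperlogarithms}\label{SS:hlog}

\subsubsection{}
Fix $c\in\cK$ and a regular value $z$ of $U_c$. For a word $t_1\cdots t_k$ in the letters $1,\ldots,n$, the hyperlogarithm $L_{t_1\cdots t_k}$, of \emph{weight} $k$, is the germ at $z$ defined by $L_\emptyset=1$ and
\[
dL_{t_1\cdots t_k}=L_{t_2\cdots t_k}\,\eta_c^{t_1},\qquad L_{t_1\cdots t_k}(z)=0 .
\]
We set $AI_{c,z}=\sum_{\sigma}{\rm sgn}(\sigma)L_{\sigma(1)\cdots\sigma(n)}$. A \emph{branch} of $AI_c$ at $z$ is a germ with the same symbol, that is, the sum of $AI_{c,z}$ and of a linear combination of the $L_{t_1\cdots t_k}$ with $k<n$. This includes all analytic continuations of the germs $AI_{c,z'}$.\footnote{One may prefer to allow only the analytic continuations of the germs $AI_{c,U_c(y_0)}$, for a fixed $y_0\in Y$. The identity holds at every $y$ with such branches too: continue it along a path from $y_0$ to $y$.}

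\subsubsection{}
Let $\CC^{\cL}$ be the vector space with basis $\cL$. In a wedge product, a line always stands for a basis vector of $\CC^{\cL}$. In a determinant or an intersection number, it stands for its class in $\Pic(X)$. For $v_0,\ldots,v_n\in\CC^{\cL}$, put
\begin{equation}\label{E:bracket}
[v_0,\ldots,v_n]=(v_1-v_0)\wedge\cdots\wedge(v_n-v_0)=\sum_{t=0}^n(-1)^t\,v_0\wedge\cdots\wedge\widehat{v_t}\wedge\cdots\wedge v_n .
\end{equation}
This expression changes sign when two of the $v_t$ are exchanged. Given $c\in\cK$, let $F_t\in\CC^{\cL}$ be the fiber of $U_c$ over $\rho_c^t$. Then $U_c-\rho_c^t$ has divisor $F_t-F_0$ for $t\geq 1$. We define
\[
\Omega_c=[F_0,\ldots,F_n]\in\wedge^n\CC^{\cL}.
\]

\begin{lem}\label{L:symbol}
Let $(a_c)\in\CC^{\cK}$ and $y\in Y$.

{\rm 1.} If $\sum a_c\Omega_c=0$, then $\sum a_c\,AI_{c,U_c(y)}(U_c)=0$ near $y$.

{\rm 2.} If $\sum a_cA_c(U_c)=0$ near $y$ for some branches $A_c$ of the $AI_c$, then $\sum a_c\Omega_c=0$.
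\end{lem}

\begin{proof}
Write $\alpha_c^t=U_c^*\eta_c^t=d\log(U_c-\rho_c^t)$.

1. Send the line $p_1p_2$ to infinity, so that $Y\subset\CC^2$. For $l\in\cL$, let $P_l$ be a reduced equation of the image of $l$ in $\CC^2$, with $P_l=1$ if this image is not a curve. Extend $\theta(l)=d\log P_l$ linearly to $\CC^{\cL}$. A rational function on $\CC^2$ is determined up to a scalar by its divisor, so $\theta(F_t-F_0)=\alpha_c^t$. Let $\gamma$ be a smooth path from $y$ to $x$ in a small ball around $y$. By the definition of $AI_{c,z}$, the linear form
\[
v_1\wedge\cdots\wedge v_n\longmapsto\int_{1\ge s_1\ge\cdots\ge s_n\ge0}\det\Big(\theta(v_t)\big(\gamma'(s_j)\big)\Big)_{t,j}\,ds_1\cdots ds_n
\]
on $\wedge^n\CC^{\cL}$ sends each $\Omega_c$ to $AI_{c,U_c(y)}(U_c(x))$. The claim follows.

2. The germs $L_{t_1\cdots t_k}(U_c)$ extend to the universal cover of $Y$. For a deck transformation $g$, let $\Delta_g=g^*-1$. This operator commutes with $d$ and with multiplication by the forms $\alpha_c^t$. We claim that
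\[
\Delta_{g_1}\cdots\Delta_{g_k}\,L_{t_1\cdots t_k}(U_c)=\prod_{j=1}^k\int_{g_j}\alpha_c^{t_j}.
\]
Indeed, by induction on $k$, the function $\Delta_{g_2}\cdots\Delta_{g_k}L_{t_1\cdots t_k}(U_c)$ is a primitive of $\big(\prod_{j\ge2}\int_{g_j}\alpha_c^{t_j}\big)\alpha_c^{t_1}$, and applying $\Delta_{g_1}$ gives the formula. In particular, $\Delta_{g_1}\cdots\Delta_{g_n}$ kills all terms of weight less than $n$.

Now take distinct lines $l_1,\ldots,l_n$, and let $g_j$ correspond to a small loop around $l_j$. Then
\[
\Delta_{g_1}\cdots\Delta_{g_n}A_c(U_c)=(2\pi i)^n\det\big({\rm ord}_{l_j}(U_c-\rho_c^t)\big)_{t,j}.
\]
This determinant is the coefficient of $l_1\wedge\cdots\wedge l_n$ in $\Omega_c$. Hence all coefficients of $\sum a_c\Omega_c$ vanish.
\end{proof}

\section{\bf Main section: proof of the theorem}\label{S:main}

By Lemma \ref{L:symbol}, we have to find signs with $\sum\epsilon_c\Omega_c=0$, and to show that every linear relation between the $\Omega_c$ is a multiple of this one.

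\subsection{Quadric models}\label{SS:models}
A \emph{quadric model} is a set $Q=\{l_0,\ldots,l_n\}$ of $n+1$ disjoint lines whose contraction is isomorphic to $\PP^1\times\PP^1$. The two projections give two conic classes $c$ and $c'$, the \emph{rulings} of $Q$. They satisfy $c\cdot c'=1$. By (c), the family $(c,c',l_0,\ldots,l_n)$ is a basis of $\Pic(X)$, and
\begin{equation}\label{E:K}
-K=2c+2c'-(l_0+\cdots+l_n).
\end{equation}

A \emph{selection} for $c\in\cK$ is a choice of one component $l_t$ in each singular fiber $F_t$ of $U_c$. To \emph{switch} $l_t$ is to replace it by the other component, whose class is $c-l_t$. Contracting a selection turns $U_c$ into a fibration $\mathbf F_e\to\PP^1$. We call the selection \emph{even} if $e=0$.

The even selections for $c$ are exactly the quadric models having $c$ as a ruling. Indeed, the $n+1$ lines of such a model lie in singular fibers of $U_c$, and no two lie in the same one since they are disjoint. The converse is contained in (d).

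\begin{lem}\label{L:parity}
For any selection one has $e\in\{0,1\}$, and a switch replaces $e$ by $1-e$.
\end{lem}

\begin{proof}
A section of $\mathbf F_e$ of self-intersection $-e$ has a strict transform $C\subset X$ with $-1\le C^2\le-e$, by (a). So $e\le1$. The curve $C$ is a section of $U_c$, so it meets exactly one component of each $F_t$, once and transversely. When any selection is contracted, $C$ becomes a section of self-intersection $C^2+\#\{t: C\cdot l_t=1\}$. A switch changes the parity of this number, hence that of $e$ by (d).
\end{proof}

Thus two even selections for $c$ differ by an even number of switches. Moreover, any choice of components in $n$ of the $n+1$ singular fibers extends in exactly one way to an even selection.

\subsection{The identity}
For a quadric model $Q=\{l_0,\ldots,l_n\}$ with rulings $c$ and $c'$, put
\[
\langle c,Q\rangle=\det(c,c',l_0,\ldots,l_n)\;[l_0,\ldots,l_n]\ \in\ \wedge^n\CC^{\cL}.
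\]
Both factors are antisymmetric in the $l_t$, so their product does not depend on the numbering of $Q$. Exchanging $c$ and $c'$ gives
\begin{equation}\label{E:anti}
\langle c,Q\rangle+\langle c',Q\rangle=0 .
\end{equation}

\begin{prop}\label{P:key}
Let $c\in\cK$. The sign $\epsilon_c=\det(c,c',l_0,\ldots,l_n)$ is the same for all even selections $(l_0,\ldots,l_n)$ for $c$, where $l_t\subset F_t$ and $c'$ is the other ruling. Moreover,
\begin{equation}\label{E:key}
\epsilon_c\,\Omega_c=\sum_{Q}\langle c,Q\rangle ,
\end{equation}
where $Q$ runs over the quadric models having $c$ as a ruling.
\end{prop}

\begin{proof}
The determinant is that of a basis of $\Pic(X)$, so it is $\pm1$. By \eqref{E:K}, it equals $\frac12\det(K,c,l_0,\ldots,l_n)$. This last expression changes sign under a switch $l_t\mapsto c-l_t$, so it takes the same value on all even selections.

Next, expand $F_0\wedge\cdots\wedge\widehat{F_t}\wedge\cdots\wedge F_n$. There is one monomial for each choice of components in the fibers other than $F_t$, hence one for each even selection:
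\[
F_0\wedge\cdots\wedge\widehat{F_t}\wedge\cdots\wedge F_n=\sum_{(l_0,\ldots,l_n)\ \text{even}}l_0\wedge\cdots\wedge\widehat{l_t}\wedge\cdots\wedge l_n .
\]
Multiplying by $(-1)^t\epsilon_c$ and summing over $t$ gives \eqref{E:key}, by \eqref{E:bracket}.
\end{proof}

Now sum \eqref{E:key} over all $c\in\cK$. Each quadric model appears twice, once for each of its rulings, and the two terms cancel by \eqref{E:anti}. Therefore
\[
\sum_{c\in\cK}\epsilon_c\,\Omega_c=0 ,
\]
which proves the first part of Theorem \ref{T:main}. \qed

\subsection{Uniqueness}
Let $\Gamma$ be the graph with vertex set $\cK$ in which each quadric model is an edge joining its two rulings.

\begin{lem}\label{L:graph}
{\rm 1.} Two distinct quadric models cannot have $n$ lines in common.

{\rm 2.} The graph $\Gamma$ is connected.
\end{lem}

\begin{proof}
1. Let $\{l_0,l_1,\ldots,l_n\}$ and $\{l,l_1,\ldots,l_n\}$ be quadric models, the first with rulings $c$ and $c'$. Intersecting \eqref{E:K} with $l$ gives
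\[
1=3\,l\cdot l_0+2\,l\cdot(c-l_0)+2\,l\cdot(c'-l_0).
\]
One of the three intersection numbers must be negative, so $l$ is one of the lines $l_0$, $c-l_0$, $c'-l_0$. In the last two cases, $\{l,l_1,\ldots,l_n\}$ comes from an even selection by one switch. It then contracts to $\mathbf F_1$ by Lemma \ref{L:parity}, which is excluded. Hence $l=l_0$.

2. Fix $f\in\cK$ and a connected component of $\Gamma$. This component has an edge, since even selections exist. Choose an edge $Q=\{l_0,\ldots,l_n\}$ of it whose rulings $c,c'$ make $f\cdot(c+c')$ minimal. We show that $f$ is one of these rulings. Write
\[
f=b\,c+a\,c'-\sum_t m_tl_t,\qquad\text{where}\quad a=f\cdot c,\quad b=f\cdot c',\quad m_t=f\cdot l_t .
\]
These integers are nonnegative, since $f$ is nef. We may assume that $a\le b$ and $m_0\ge m_1\ge\cdots\ge m_n$. From $f^2=0$ and $-K\cdot f=2$ we get
\[
\sum_t m_t^2=2ab,\qquad \sum_t m_t=2a+2b-2<4b .
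\]
Switching $l_0$ and $l_1$ in the fibers of $U_c$ gives another edge at $c$. By \eqref{E:K}, its other ruling is $c+c'-l_0-l_1$. Minimality therefore forces $m_0+m_1\le a$. If $m_0>0$, then $m_0\le b<2b$, and
\[
2ab=\sum_t m_t^2\le(m_0-m_1)\,m_0+m_1\sum_t m_t<2b\,(m_0-m_1)+4b\,m_1=2b\,(m_0+m_1)\le2ab ,
\]
which is absurd. So all the $m_t$ vanish and $a+b=1$. Thus $(a,b)=(0,1)$ and $f=c$.
\end{proof}

Suppose now that $\sum a_c\Omega_c=0$, and write $a_c=\lambda_c\epsilon_c$. By \eqref{E:key} and \eqref{E:anti},
\[
\sum_Q(\lambda_c-\lambda_{c'})\,\langle c,Q\rangle=0 ,
\]
where $Q$ runs over all quadric models and $c,c'$ are the rulings of $Q$, in either order. Each $\langle c,Q\rangle$ is nonzero, and by Lemma \ref{L:graph}.1 the terms attached to different models have no monomial in common. Hence $\lambda_c=\lambda_{c'}$ along every edge of $\Gamma$. As $\Gamma$ is connected, $\lambda_c$ does not depend on $c$. This proves the second part of Theorem \ref{T:main}. \qed

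\section{\bf Miscellaneous remarks}\label{S:misc}

\subsection{The signs in Abel's relation}
Let $r=4$, with $p_1=[1:0:0]$, $p_2=[0:1:0]$, $p_3=[0:0:1]$ and $p_4=[1:1:1]$. We use the coordinates $[x:y:1]$ and write $l_{ij}=h-e_i-e_j$. Each argument in $(\mathcal Ab)$ has singular values $(\rho^0,\rho^1,\rho^2)=(\infty,0,1)$, so the five hyperlogarithms have the same symbol, namely that of $-2R$. The table gives an even selection for each argument, together with the resulting determinant.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|c|}
\hline
U_c& c& c'&(l_0,l_1,l_2)&\epsilon_c\\ \hline\hline
x& h-e_2& h-e_1&(l_{12},e_3,e_4)&+1\\ \hline
y& h-e_1& h-e_2&(l_{12},e_3,e_4)&-1\\ \hline
\frac xy& h-e_3& h-e_1&(l_{13},e_2,e_4)&-1\\ \hline
\frac{1-y}{1-x}& h-e_4& h-e_2&(l_{24},e_1,e_3)&-1\\ \hline
\frac{x(1-y)}{y(1-x)}&2h-e_1-e_2-e_3-e_4& h-e_3&(l_{13},l_{23},l_{34})&+1\\ \hline
\end{array}
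\]
The last column reproduces the signs of $(\mathcal Ab)$.

\subsection{The action of the Weyl group}
An element $w\in W(E_r)$ is an isometry of $\Pic(X)$ that fixes $K$ and permutes both $\cL$ and $\cK$. It sends selections to selections. It also preserves evenness: a selection is even exactly when $K-\sum_t l_t$ is divisible by $2$, since the canonical class of $\mathbf F_0$ is divisible by $2$ and that of $\mathbf F_1$ is not. Hence $w\langle c,Q\rangle=\det(w)\langle wc,wQ\rangle$, and \eqref{E:key} gives
\[
w(\epsilon_c\Omega_c)=\det(w)\,\epsilon_{wc}\Omega_{wc}.
\]
This is the rule by which the signs are defined in \cite{P1,CP}. Here it is a consequence of the determinant formula.

\begin{thebibliography}{99}

\bibitem[Be]{Beauville} A. Beauville, \emph{Complex algebraic surfaces}, 2nd ed., London Math. Soc. Student Texts 34, Cambridge University Press, 1996.

\bibitem[CP]{CP} A.-M. Castravet and L. Pirio, \emph{Hyperlogarithmic functional equations on del Pezzo surfaces}, Adv. Math. {\bf 442} (2024), 109567; arXiv:2301.06775.

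\bibitem[Ch]{Chen} K.-T. Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. {\bf 83} (1977), 831--879.

\bibitem[Do]{Dolgachev} I. Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

\bibitem[HH]{HH} B. Hassett and A. Hernandez, \emph{Moduli of conic surfaces over the line}, arXiv:2607.16006.

\bibitem[Ma]{Manin} Yu. Manin, \emph{Cubic forms: algebra, geometry, arithmetic}, 2nd ed., North-Holland, 1986.

\bibitem[P1]{P1} L. Pirio, \emph{Webs by conics on del Pezzo surfaces and hyperlogarithmic functional identities}, arXiv:2212.02556.

\bibitem[P2]{P2} L. Pirio, \emph{On the 10-web by conics on the quartic del Pezzo surface}, arXiv:2401.06711.

\bibitem[P3]{P3} L. Pirio, \emph{A story of webs: the webs by conics on del Pezzo quartic surfaces and Gelfand-MacPherson's web of the spinor tenfold}, arXiv:2507.12180.

\end{thebibliography}

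\end{document}
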